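# Periodic orbits near degenerate extrema of four-dimensional symplectic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local Conley conjecture asks whether a degenerate extremum of a symplectic map is a limit of periodic orbits. The answer is known to be yes on surfaces. We prove it for smooth maps in dimension four when the fixed point has multipliers $1,1,\lambda,\bar\lambda$, for all but finitely many $\lambda$ on the unit circle. We assume no twist, Diophantine or analyticity condition, and the Taylor series of the map may be linear. The proof combines a normal form, whose error is a high power of the displacement of the map, with the geometry of developable surfaces. The case in which all four multipliers equal $1$ is not settled here.

## 1. Introduction

We call an isolated fixed point of a symplectic map $F$ of a four-manifold *semi-degenerate* if its multipliers are $1,1,\lambda,\bar\lambda$, with $|\lambda|=1$ and $\lambda\neq\pm1$. Such a point has fixed point index at most one. We call it a *degenerate extremum* if the index equals one. As we will see, this means that the motion in the two degenerate directions is governed by a function with a strict maximum or minimum.

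Degenerate extrema are the central difficulty in the proofs of the Conley conjecture by Hingston [9] and Ginzburg [4]. Those proofs treat *symplectically degenerate maxima*, all of whose multipliers equal $1$. One such point forces infinitely many periodic orbits. This is now known for Hamiltonian diffeomorphisms of every closed symplectic manifold [1, Theorem 1.17], and there is a version for Reeb flows [6]. These arguments do not locate the orbits. The local Conley conjecture predicts that they accumulate at the fixed point [5, 7], and Yan proved this on surfaces [14].

The same question arises when only some multipliers equal $1$. Hyperbolic multipliers can be removed by passing to a center manifold, so in dimension four that case reduces to the planar one. Elliptic multipliers cannot be removed in this way, and the global theorems above do not apply to them. Our aim is to treat the elliptic case.

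**Theorem 1.1.** *There is an absolute constant $N_0$ with the following property. Let $p$ be a degenerate extremum of a $C^\infty$ symplectic map in dimension four, with multipliers $1,1,\lambda,\bar\lambda$. If $\lambda^k\ne1$ for $1\le k\le N_0$, then every neighborhood of $p$ contains infinitely many periodic orbits.*

Call a fixed point *dynamically isolated* if some neighborhood of it contains no other periodic orbit.

**Corollary 1.2.** *Let $p$ be a dynamically isolated fixed point of a $C^\infty$ symplectic map in dimension four. Suppose that its multipliers lie on the unit circle and that it has index one for every iterate. Then either all of its multipliers are roots of unity or none is.*

**Corollary 1.3.** *Let $\gamma$ be a closed Reeb orbit on a contact five-manifold. If some iterate of its return map satisfies the hypotheses of Theorem 1.1, then every neighborhood of $\gamma$ contains infinitely many simple closed Reeb orbits.*

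These results fall short of the full conjecture in dimension four. They leave open the totally degenerate case and finitely many roots of unity $\lambda$. We do not compute $N_0$.

Our main technical tool is the following normal form. On $\mathbb R^2\times\mathbb C$ we use coordinates $(w,z)$ and put $J=\pi|z|^2$. We write $\varphi_K$ for the time-one map of a Hamiltonian $K$, with signs chosen so that $J$ generates $z\mapsto e^{2\pi it}z$.

**Theorem 1.4.** *Let $N\geq 3$, and let $p$ be a semi-degenerate fixed point of $F$ with $\lambda^k\neq1$ for $1\le k\le N$. There are symplectic coordinates centered at $p$ and a smooth function*
$$H=\theta J+G(w,J),\qquad e^{2\pi i\theta}\in\{\lambda,\bar\lambda\},\qquad G(0,0)=G_J(0,0)=0,$$
*with the following properties.*

1. *The function $h=G(\cdot,0)$ has an isolated degenerate critical point at $0$, and the index of $\nabla h$ there is the fixed point index of $F$.*
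2. *The differences $F^{\pm1}-\varphi_{\pm H}$ and their first derivatives are $O\big((|\nabla h(w)|+|z|)^{N-2}\big)$.*

The remainder in a Birkhoff normal form is a power of the distance to $p$, which is of no use when $h$ is flat. The remainder above is small compared with $h$ itself.

The closest earlier work on the method concerns slow-fast Hamiltonian systems. MacKay [11] proposed constructing approximately invariant manifolds whose error is proportional to the vector field, and Kristiansen and Wulff [10] developed this idea. Gelfreich and Lerman [3] showed, for analytic systems with a small parameter, that slow periodic orbits persist away from resonances with the fast rotation. In the smooth setting we must allow for *every* slow orbit to be resonant. We handle that possibility using the classical fact that a surface of zero curvature is ruled by straight lines [8]. The periodic orbits themselves are produced by the argument of Birkhoff and Lewis [2, 13].

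Section 2 fixes notation and states three propositions about the level curves of $G$. In Section 3 we deduce Theorem 1.1 and its corollaries from them. Section 4 proves Theorem 1.4, and Sections 5 and 6 prove the propositions. Section 7 contains examples.

## 2. Level curves of the normal form

Let $p$ be a degenerate extremum, fix $N$, and let $H$ be given by Theorem 1.4.

The index of $\nabla h$ is the Euler characteristic of the local Morse homology of $h$. This homology vanishes in degrees $0$ and $2$ unless the critical point is an extremum, in which case it has rank one [12, Chapter 8]. So the index is at most one, with equality only at an extremum. Replacing $F$ by $F^{-1}$ if necessary, we assume that $h$ has a strict minimum.

Choose a closed disk $B$ about $0$, of area at most one, on which $h$ has no other critical point and is positive away from $0$. Let $\|\theta\|>0$ be the distance from $\theta$ to $\mathbb Z$. After shrinking $B$, for $w\in B$ and small $J$ we have
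$$|\nabla h|^2=O(h),\qquad |G_J|\le \|\theta\|/100. \tag{2.1}$$
The first estimate holds for any nonnegative smooth function.

### 2.1. Ovals

An *oval* is a closed component of a level set $\{G(\cdot,J)=e\}$ in the interior of $B$, along which the gradient $\nabla G$ in $w$ is nonzero and points outward. Its *speed* is the minimum of $|\nabla G|$ on it. We write $T$ for its period under the flow of $G(\cdot,J)$ and $A$ for the area it encloses.

Nearby ovals are parametrized by $(e,J)$, so $A$ and $T$ are locally smooth functions of these variables. They satisfy
$$A_e=T,\qquad A_J=-\oint G_J\,dt,\qquad |A_J|\le \|\theta\|\,T/100. \tag{2.2}$$

### 2.2. Moderate and negligible quantities

Estimates will involve a parameter $\varepsilon\to0$. Implied constants, and constants written $c$, may depend on $F$, $H$ and $N$. *Exponents never depend on $F$ or $H$.*

- A quantity is *moderate* if it is $O(\varepsilon^{-C})$ for some $C$ independent of $N$.
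- A quantity is *negligible* if, for each $L$, it is $O(\varepsilon^L)$ once $N$ exceeds a bound that is independent of $F$.

An oval is *small* if $|e|\le\sqrt\varepsilon$ and $0\le J\le\sqrt\varepsilon$. It is *regular* if it is small and the reciprocal of its speed is moderate. In each statement below, the exponents and the bounds on $N$ in the conclusion depend on the exponents in the hypothesis.

**Proposition 2.1.** *For a regular oval, $T$ and $1/T$ are moderate. The oval continues over a disk of radius $\varepsilon^{C}$ in the $(e,J)$-plane, on which each derivative of $A$ is moderate. The corresponding region of $\mathbb R^2\times\mathbb C$ has symplectic coordinates $(A,\phi,\zeta)\in\mathbb R\times\mathbb R/\mathbb Z\times\mathbb C$ with $J=\pi|\zeta|^2$. Each derivative of this coordinate change and of its inverse is moderate.*

In these coordinates $H=K(A,J)$, and
$$\varphi_H(A,\phi,\zeta)=(A,\ \phi+K_A,\ e^{2\pi iK_J}\zeta),\qquad K_A=\frac1T,\qquad K_J=\theta-\frac{A_J}{T}. \tag{2.3}$$

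**Proposition 2.2.**

(a) *An oval near the origin with $J=0$ has speed at least $cT^{-4}$.*

(b) *A small oval is regular if $T$, $1/A$ and $T_{ee}$ are moderate.*

**Proposition 2.3.** *Suppose that $p$ is dynamically isolated.*

(a) *On regular ovals, $D=A_{ee}A_{JJ}-A_{eJ}^2$ is negligible.*

(b) *Consider a regular oval with $J=0$, $|T_e|\ge 1/2$ and $T=k/a$, where $k,a$ are positive integers and $k$ is moderate. Then the distance from $k\theta-aA_J$ to $\mathbb Z$ is negligible.*

## 3. Proofs of the main theorem and its corollaries

Assume that $p$ is dynamically isolated. Proposition 2.3(a) says that the graph of $A$ is almost a developable surface. We will see that part (b) fixes the direction of its rulings, and that a ruling in this direction cannot be continued.

### 3.1. The choice of a starting oval

For small $e>0$, the set $\{h=e\}$ is a single oval. Write $A(e)$ and $T(e)$ for its area and period.

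**Lemma 3.1.** *There are arbitrarily small $e_0>0$ such that, with $\tau=T(e_0)$,*
$$|T'(e_0)|\ge1,\qquad A(e_0)\ge 1.13\,\tau e_0,\qquad c\,\tau^{-8}\le e_0\le\tau^{-1}.$$

*Proof.* By (2.1) the speed of the oval is $O(\sqrt e)$. Proposition 2.2(a) then gives $e\ge cT(e)^{-8}$. In particular $T(e)\to\infty$ as $e\to0$.

Choose linear coordinates $(x,y)$ with the $x$-axis in the kernel of the Hessian of $h$ at $0$. Since $h\ge0$, we have $h(x,0)=O(x^4)$, and (2.1) gives $h_y(x,0)=O(x^2)$. Thus $h=O(x^4+y^2)$ and $A(e)\ge ce^{3/4}$. It follows that there are arbitrarily small $e_1$ with
$$e_1T(e_1)\le \tfrac45A(e_1),$$
since otherwise integrating $A'=T$ would give $A(e)=O(e^{4/5})$.

Put $\tau_1=T(e_1)$, and let $e_2$ be the largest number below $e_1$ at which $T=1.1\tau_1$. Apply the mean value theorem between $e_2$ and the next point at which $T=\tau_1$. This gives $e_0\in[e_2,e_1]$ with $\tau_1\le T(e_0)\le1.1\tau_1$ and $|T'(e_0)|\ge 0.1\tau_1/e_1\ge1$. Since $T\le1.1\tau_1$ on $[e_0,e_1]$,
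$$A(e_0)\ge1.25\,\tau_1e_1-1.1\,\tau_1(e_1-e_0)\ge1.25\,\tau_1e_0\ge1.13\,\tau e_0 .$$
Finally $A(e_0)\le1$, so $e_0\le1/\tau$. ∎

From now on $\varepsilon=1/\tau$, which tends to zero with $e_0$. The oval $\{h=e_0\}$ is regular.

We parametrize nearby ovals by their period $t$ and by $J$, and write $e(t,J)$ for their level and $\mathcal A(t,J)$ for their area. By Proposition 2.1 there is an interval $\mathcal T=[\tau-\varepsilon^{C},\tau+\varepsilon^{C}]$ such that the ovals with $t\in\mathcal T$ and $J=0$ are regular and satisfy
$$e\le2\varepsilon,\qquad \mathcal A\ge1.1\,\tau e_0,\qquad |T_e|\ge\tfrac12,\qquad |T_{ee}|\le M, \tag{3.1}$$
with $M$ moderate. The partial Legendre transform $U(t,J)=\mathcal A-te$ satisfies
$$U_t=-e,\qquad U_J=A_J,\qquad U_{JJ}=D/T_e. \tag{3.2}$$

We will use the following consequence of the Landau–Kolmogorov inequality. If a function on $\mathcal T$ is negligible and its fourth derivative is moderate, then its first three derivatives are negligible.

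### 3.2. The direction of the rulings

**Lemma 3.2.** *There is a number $\sigma$ with $|\sigma|\ge\|\theta\|$ such that $e_J(t,0)-\sigma$ is negligible on $\mathcal T$.*

*Proof.* Take $L$ large and put $a=\lceil\varepsilon^{-L}\rceil$. By Proposition 2.3(b), the number $k\theta-aU_J(k/a,0)$ is negligibly close to an integer whenever $k/a\in\mathcal T$.

Subtract these relations for consecutive values of $k$. The derivative $U_{Jtt}$ is moderate, with an exponent independent of $L$. Hence, for $N$ large, $\theta-U_{Jt}(t,0)$ is within $O(\varepsilon^{L-C})$ of an integer throughout $\mathcal T$. By continuity this integer $n$ does not depend on $t$. Since $e_J=-U_{Jt}$ and $L$ is arbitrary, we may take $\sigma=n-\theta$. ∎

Define
$$J_1=\begin{cases}2\varepsilon/\sigma&\text{if }\sigma>0,\\ 1.05\,e_0/|\sigma|&\text{if }\sigma<0.\end{cases}$$
In either case $J_1=O(\varepsilon)$.

**Lemma 3.3.** *The family of ovals extends to $(t,J)\in\mathcal T\times[0,J_1]$. Up to negligible errors it satisfies*
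$$e(t,J)=e(t,0)+\sigma J,\qquad \big|\mathcal A(t,J)-\mathcal A(t,0)-t\sigma J\big|\le t|\sigma|J/100. \tag{3.3}$$

*Proof.* Suppose that the family has been extended over $\mathcal T\times[0,J']$, with $J'\le J_1$, and that it satisfies
$$|e|\le\sqrt\varepsilon,\qquad \mathcal A\ge0.01\,\tau e_0,\qquad |T_e|\ge\tfrac14,\qquad |T_{ee}|\le M+1. \tag{3.4}$$
By Proposition 2.2(b) all these ovals are regular, with bounds independent of $J'$. Proposition 2.3(a) and (3.2) show that $U_{JJ}$ is negligible. Its derivatives are moderate by Proposition 2.1, so its first three $t$-derivatives are negligible. The same holds for $e_J(t,0)-\sigma$.

Integrating $e_{JJ}=-U_{tJJ}$ twice in $J$ gives the first relation in (3.3), together with its first two $t$-derivatives. The second relation then follows from $\partial_J\mathcal A=te_J+A_J$, from (2.2), and from $\|\theta\|\le|\sigma|$.

We now improve each inequality in (3.4).

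- We have $T_e=1/e_t$ and $T_{ee}=-e_{tt}/e_t^3$. Both therefore differ negligibly from their values at $J=0$, which satisfy (3.1).
- The first relation in (3.3) gives $|e|\le5\varepsilon$.
- Since $t\le1.01\tau$ and $1.1-1.01^2\cdot1.05>0.028$, the second relation gives $\mathcal A\ge0.02\,\tau e_0$.

Thus (3.4) holds strictly. The ovals stay in a compact subset of the interior of $B$, and their speeds and $|T_e|$ are bounded below independently of $J'$. By the implicit function theorem, the set of $J'$ for which the extension exists and satisfies (3.4) is open and closed in $[0,J_1]$. It contains $0$ by (3.1). ∎

### 3.3. The contradiction

*Proof of Theorem 1.1.* Consider the oval with $(t,J)=(\tau,J_1)$.

If $\sigma>0$, then $\tau\sigma J_1=2$, and (3.3) shows that the oval encloses area greater than $1.9$. This is impossible in $B$.

If $\sigma<0$, then (3.3) shows that its level is less than $-0.04\,e_0$. On the other hand, $h\ge0$ and (2.1) give
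$$G(\cdot,J_1)\ge-\|\theta\|J_1/100\ge-0.011\,e_0$$
throughout $B$. This is again impossible.

In reaching the contradiction we needed finitely many negligible errors to be smaller than fixed powers of $\varepsilon$. This holds for one value $N=N_0$ independent of $F$. So $p$ is not dynamically isolated, and every neighborhood of $p$ contains infinitely many periodic orbits. ∎

*Proof of Corollary 1.2.* If the conclusion fails, one pair of multipliers consists of $q$th roots of unity and the other pair contains no root of unity. Then $p$ is a dynamically isolated fixed point of $F^q$ that satisfies the hypotheses of Theorem 1.1, which is a contradiction. ∎

*Proof of Corollary 1.3.* Apply Theorem 1.1 to the given iterate of the return map. Each closed Reeb orbit meets a small transversal in finitely many points, so infinitely many distinct orbits arise. ∎

## 4. A normal form along the ideal of fixed points

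All functions in this section are smooth germs at $0\in\mathbb R^4$. Write $X_K=\mathbb J\nabla K$ for the Hamiltonian vector field of $K$, and put $\Omega(u,v)=\langle\mathbb J^{-1}u,v\rangle$. Write $\lambda=e^{2\pi i\theta}$ with $0<|\theta|<1/2$.

Since $-1$ is not a multiplier, $F$ has a midpoint generating function $S$:
$$F(x)-x=X_S\big(\tfrac12(x+F(x))\big),\qquad S(0)=0.$$
Let $\mathcal I$ be the ideal generated by the components of $X_S$, or equivalently by those of $F-\mathrm{id}$. The flow of a vector field with components in $\mathcal I$ preserves $\mathcal I$, because the generators satisfy a linear differential equation along it.

For $j\ge3$, let $\mathcal G_j$ be the group of time-one maps of time-dependent Hamiltonians $P_t\in\mathcal I^j$ whose coefficients are smooth in $t$. It is normalized by symplectic maps that preserve $\mathcal I$. We have $\{\mathcal I^j,\mathcal I^j\}\subset\mathcal I^{2j-2}\subset\mathcal I^{j+1}$. The composition formula for Hamiltonian isotopies therefore gives two facts modulo $\mathcal G_{j+1}$:

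- the time-one map of $P_t$ is $\varphi_{\bar P}$, where $\bar P=\int_0^1P_t\,dt$;
- the map $P\mapsto\varphi_P$ is a homomorphism on $\mathcal I^j$.

**Lemma 4.1.** *There is a function $K$ such that $F\in\varphi_K\mathcal G_3$, the components of $X_K$ generate $\mathcal I$, and $DX_K(0)$ has eigenvalues $0,0,\pm2\pi i\theta$.*

*Proof.* Let $g$ be an odd function with $g'(0)=1$, holomorphic near the spectrum of $DX_K$. Put $\tilde g(s)=(g(s)-s)/s^2$ and
$$\mathcal R_g(K)=K-\tfrac12\,\Omega\big(\tilde g(DX_K)X_K,\ X_K\big).$$
If $K=\kappa+\frac12\Omega(E(x-b),x-b)$, with $E$ an invertible Hamiltonian matrix, then $\mathcal R_g$ replaces $E$ by $g(E)$.

Take $g(s)=2\tanh(s/2)$. Then $\mathcal R_g(K)$ is the midpoint generating function of $\varphi_K$, and $\mathcal R_g$ and $\mathcal R_{g^{-1}}$ are mutually inverse. By continuity, both statements extend to polynomials of degree at most two for which $E$ is singular.

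Now put $K=\mathcal R_{g^{-1}}(S)$. At a point $m$, compare $K$ with the polynomial obtained by applying $\mathcal R_{g^{-1}}$ to the second-order Taylor polynomial of $S$ at $m$. As functions of $m$, their values agree, their gradients agree modulo $\mathcal I^2$, and their Hessians agree modulo $\mathcal I$. It follows that $DX_K(0)=g^{-1}(DX_S(0))$, that $X_K$ generates $\mathcal I$, and that
$$\mathcal R_g(K)\equiv S \pmod{\mathcal I^3}.$$

Let $S'$ be the midpoint generating function of $\varphi_K$. Its value at $m$ is the action of the trajectory whose endpoints have midpoint $m$, closed up by its chord. Modify $K$ by an affine function vanishing at $m$, so that its differential at $m$ becomes a free parameter $\xi$. The action is then a smooth function of $(m,\xi)$.

The trajectory stays within $O(|\xi|)$ of $m$. Hence the expansion of the action through order two in $\xi$ depends only on the two-jet of $K$ at $m$. Substituting $\xi=dK(m)$ in Taylor's formula gives $S'\equiv\mathcal R_g(K)\equiv S$ modulo $\mathcal I^3$.

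The generating functions $S+s(S'-S)$ define an isotopy from $F$ to $\varphi_K$. By the Hamilton–Jacobi equation, its Hamiltonian is $S'-S$ composed with the midpoint map. That map preserves $\mathcal I$, so the Hamiltonian lies in $\mathcal I^3$. ∎

**Lemma 4.2.** *In suitable symplectic coordinates,*
$$K\equiv h_0(w)+\vartheta(w)J\pmod{\mathcal I^3},$$
*where $\vartheta(0)=\pm\theta$, and $\mathcal I$ is generated by the components of $z$ and $\nabla h_0$.*

*Proof.* Let $\Pi(x)$ be the spectral projection of $DX_K(x)$ for the two eigenvalues near $\pm2\pi i\theta$. The equation $\Pi X_K=0$ defines a smooth surface $\Sigma$. It is tangent to $\ker\Pi(0)$ at the origin, and hence is symplectic.

Modulo $\mathcal I^2$, the derivative of $\Pi X_K$ along $X_K$ is $DX_K\,\Pi X_K$, which vanishes on $\Sigma$. So $X_K$ is tangent to $\Sigma$ modulo $\mathcal I^2$.

Choose Darboux coordinates with $\Sigma=\{z=0\}$. Then $z\in\mathcal I$ and $\partial_zK(w,0)\in\mathcal I^2$. Therefore
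$$K\equiv h_0(w)+Q_w(z)\pmod{\mathcal I^3},$$
where $Q_w$ is a definite quadratic form. Nakayama's lemma gives $\mathcal I=(z,\nabla h_0)$.

Write $Q_w(z)=\vartheta(w)\pi|e^{-C(w)}z|^2$, with $C(w)$ real, symmetric and traceless. Take the Hamiltonian that is quadratic in $z$ and generates $C(w)$ for fixed $w$. Its time-one map has the form
$$(w,z)\mapsto\big(w+O(|z|^2),\ e^{C(w)}z+O(|z|^3)\big).$$
This map changes $h_0$ by an element of $\mathcal I^3$ and puts $Q_w$ in the required form. ∎

*Proof of Theorem 1.4.* Change the sign of $\theta$ if necessary, so that $\vartheta(0)=\theta$. We claim that for $3\le j\le N$, after a symplectic conjugation, $F\in\varphi_H\mathcal G_j$, where $H$ is a smooth function of $(w,J)$ congruent to $h_0+\vartheta J$ modulo $\mathcal I^3$. The two lemmas give the case $j=3$.

Suppose the claim holds for some $j<N$, and write $F\equiv\varphi_H\varphi_P$ modulo $\mathcal G_{j+1}$, with $P\in\mathcal I^j$. The complexification of $\mathcal I^j/\mathcal I^{j+1}$ is spanned, over the functions of $w$, by the monomials $z^a\bar z^b(\nabla h_0)^\beta$ of total degree $j$. Pullback by the flow $\varphi_H^t$ fixes the coefficients modulo $\mathcal I$. Modulo $\mathcal I^2$, it acts on the generators by
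$$z\mapsto e^{2\pi i\vartheta(w)t}z,\qquad \nabla h_0\mapsto \exp\big(t\,\mathrm{Hess}\,h_0(w)\,\mathbb J\big)\nabla h_0 .$$
The last matrix is unipotent at $w=0$. So the action on monomials with given $(a,b)$ is represented by a smooth matrix $L_t(w)$, and the only eigenvalue of $L_t(0)$ is $e^{2\pi i(a-b)\theta t}$.

If $a\ne b$, then $L_1-1$ is invertible near $0$. If $a=b$, then $\int_0^1L_t\,dt$ is invertible. We can therefore find real $\chi,R\in\mathcal I^j$, with $R$ a function of $(w,J)$, such that
$$P\equiv\chi\circ\varphi_H-\chi+\int_0^1R\circ\varphi_H^t\,dt\pmod{\mathcal I^{j+1}}.$$
Then $\varphi_\chi^{-1}F\varphi_\chi\in\varphi_{H+R}\,\mathcal G_{j+1}$, which completes the induction.

For $j=N$, the components of $F^{\pm1}-\varphi_{\pm H}$ lie in $\mathcal I^{N-1}$. The function $h=H(\cdot,0)$ satisfies $\nabla h\equiv\nabla h_0$ modulo $\mathcal I^2$, so $\mathcal I=(z,\nabla h)$. This proves (2), and shows that $0$ is an isolated degenerate critical point of $h$.

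Finally, modulo $\mathcal I^2$, the vector $F-\mathrm{id}$ equals $(X_h,z)$ multiplied by a matrix with positive determinant. The two maps therefore have the same local degree, which completes (1). ∎

## 5. The geometry of ovals

*Proof of Proposition 2.1.* Let $m$ be the speed. In a disk of radius $cm$ centered on the oval, the level set is a single arc of length $O(m)$. So the oval has length $O(1/m)$, and $T=O(m^{-2})$. The velocity $v$ along the oval satisfies $|\dot v|=O(|v|)$ and $\oint v\,dt=0$, which gives $T\ge c$.

Put $V=\nabla G/|\nabla G|^2$. The vector fields $V$ and $\partial_J-G_JV$ carry the oval to the nearby ones. They do so over a disk of radius $cm^2$ in the $(e,J)$-plane, on which the speed remains at least $m/2$. For any smooth function $u$,
$$\partial_e\oint u\,dt=\oint\operatorname{div}(uV)\,dt,\qquad \partial_J\oint u\,dt=\oint\big(u_J-\operatorname{div}(uG_JV)\big)\,dt. \tag{5.1}$$
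These formulas and (2.2) give the bounds on the derivatives of $A$.

Choose a segment of length $cm$ normal to the oval, and let $s(w,J)$ be the time taken to flow from it to $w$. The standard action-angle coordinates based on this section are $A$ and
$$\phi=s/T,\qquad \zeta=z\exp\Big(-2\pi i\int_0^s\big(G_J+A_J/T\big)\,dt\Big).$$
They are smooth across $z=0$. Their derivatives are computed as in (5.1), with additional moderate endpoint terms, and so are moderate. The coordinate change is symplectic, so its inverse also has moderate derivatives. ∎

The next lemma is a variant of Yorke's lower bound for periods [15].

**Lemma 5.1.** *Let $w_0$ be a point on an oval near the origin, and put $m=|\nabla G(w_0,J)|$. If $mT^4$ is sufficiently small, then $G(\cdot,J)$ has a critical point within $O(mT^2)$ of $w_0$ at which $|\det\mathrm{Hess}\,G|\ge cT^{-2}$.*

*Proof.* Let $X$ be the planar Hamiltonian vector field of $G(\cdot,J)$, and put $E=DX(w_0)$. Let $\delta=c_0/T\le1$, where $c_0$ is a small constant. We claim that $|\det E|>\delta^2$.

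Suppose not. Since $E$ is traceless, $E^2=-(\det E)\,\mathrm{id}$. So $E$ has operator norm at most $\delta$ for the norm $|v|'=\delta|v|+|Ev|$. On the disk $|w-w_0|\le\delta^2$, the matrix $DX(w)$ then has operator norm $O(\delta)$.

Follow the trajectory from $w_0$ for time at most $T$. While it remains in this disk, Gronwall's inequality shows that its velocity satisfies
$$|v(t)-v(0)|'\le\tfrac12|v(0)|',$$
provided $c_0$ is small. The displacement is then $O(Tm/\delta)$, which is less than $\delta^2$ when $mT^4$ is small. So the inequality holds for a full period. This contradicts $\oint v\,dt=0$ and proves the claim.

The Hessian of $G$ at $w_0$ therefore has an inverse of norm $O(T^2)$. Since $mT^4$ is small, the Newton–Kantorovich theorem gives the required critical point. ∎

*Proof of Proposition 2.2.* Part (a) follows from Lemma 5.1, because $h$ has no nondegenerate critical point in $B$.

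For (b), let $\mathcal P$ be the set of critical points of $G(\cdot,J)$ in $B$ that satisfy the determinant bound of Lemma 5.1. They are at least $cT^{-2}$ apart, so their number is moderate.

The usual proof of the Morse lemma gives disjoint charts $[-2R,2R]^2$ about the points $q\in\mathcal P$, with $R=\varepsilon^C$. In each chart $G-G(q)$ is $xy$ or $\pm(x^2+y^2)$. The charts and their inverses have moderate derivatives.

Decrease $R$, keeping it a power of $\varepsilon$, until the image of each chart has area less than $A$. Then the oval avoids the inner square $[-R/2,R/2]^2$ at each extremum, since otherwise it would be a circle inside that chart. Outside all the inner squares, $1/|\nabla G|$ is moderate along the oval, by Lemma 5.1. It remains to control the passages near saddles.

At each saddle $q$, choose a cutoff $\kappa_q$ with moderate derivatives, equal to one on the inner square and supported in $[-R,R]^2$. Then
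$$T=\oint\Big(1-\sum_q\kappa_q\Big)dt+\sum_q\oint\kappa_q\,dt .$$
By (5.1), the second $e$-derivative of the first term is moderate.

The remaining terms are sums over branches of the hyperbolas $xy=s$, where $s=e-G(q)\neq0$. After reflecting coordinates, we may assume $x,y,s>0$ on a given branch. Its contribution is
$$f(s)=\int_0^\infty\rho(x,s/x)\,\frac{dx}x,$$
where $\rho$ is $\kappa_q$ times the area density in the chart. Both $\|\rho\|_{C^3}$ and $1/\rho(0)$ are moderate. Differentiating twice and substituting $y=s/x$ gives
$$f''(s)=\frac1{s^2}\int_0^R\rho_{yy}(s/y,y)\,y\,dy .$$
Integration by parts gives $\int_0^R\rho_{yy}(0,y)\,y\,dy=\rho(0)$. Hence
$$f''(s)\ \ge\ \frac{\rho(0)}{s^2}-\frac{\|\rho\|_{C^3}}{s}\ \ge\ \frac{\rho(0)}{2s^2}-\frac{\|\rho\|_{C^3}^2}{2\rho(0)} .$$

Thus $T_{ee}$ is bounded below by the sum of the positive terms $\rho(0)/2s^2$, minus a moderate quantity. Since $T_{ee}$ is moderate, so is $1/|s|$ for every branch. On such a branch the gradient of $xy$ has length at least $\sqrt{2|s|}$. So the reciprocal of the speed is moderate. ∎

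## 6. Persistence of periodic orbits

*Proof of Proposition 2.3.* Near a small oval, (2.1) gives $|\nabla h|+|z|=O(\varepsilon^{1/4})$. By Theorem 1.4 and Proposition 2.1, the difference $F-\varphi_H$ is negligible in the $C^1$ norm in the coordinates $(A,\phi,\zeta)$.

Fix $L$. Suppose that the quantity in (a) or (b) has absolute value at least $\varepsilon^L$, for arbitrarily small $\varepsilon$. For $N$ large, we will find a periodic orbit of $F$ in the coordinate region of the oval. These regions shrink to $p$ and do not contain it, so this contradicts dynamical isolation. In this proof the exponents may depend on $L$.

*The setting in case (a).* Passing from $A(e,J)$ to $K(A,J)$ gives $\det\mathrm{Hess}\,K=D/T^4$. Since the derivatives of $K$ are moderate, there is a disk of radius $\varepsilon^C$ in the $(A,J)$-plane on which $J\ge\varepsilon^C$ and $(\mathrm{Hess}\,K)^{-1}$ is moderate. Its image under $\nabla K$ contains a disk of radius $\varepsilon^{C'}$. So it contains a point $y_0$ with $k\nabla K(y_0)\in\mathbb Z^2$, for some moderate positive integer $k$. Put $y=(A,J)$ and $\psi=(\phi,\arg\zeta/2\pi)$.

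*The setting in case (b).* Put $y=(A,\zeta)$ and $\psi=\phi$. Let $y_0=(A_0,0)$ correspond to the given oval, and take the given integer $k$. By (2.3),
$$kK_{AA}=-kT_e/T^3,\qquad kK_J=k\theta-aA_J.$$
So $kK_{AA}$ and $e^{2\pi ikK_J}-1$ have moderate reciprocals.

In both cases, $\varphi_H^k$ fixes the torus or circle $\{y=y_0\}$ pointwise. Along it, $D\varphi_H$ is a constant matrix $E$. This matrix is a shear in case (a), and the direct sum of a shear and a rotation in case (b). So $\max_{j\le k}\|E^j\|$ is moderate.

Let $r=\varepsilon^{C''}$, with $C''$ large, and then take $N$ large. The map $\varphi_H$ preserves $|y-y_0|$. Hence an orbit of $F$ starting in $|y-y_0|\le r$ remains in $|y-y_0|\le2r$ for $k$ steps. On that set, $DF-E$ is at most a moderate multiple of $r$. Expanding the product of the $k$ derivatives shows that the same is true of $D(F^k)-E^k$. Telescoping shows that $F^k-\varphi_H^k$ is negligible.

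For each $\psi$, we now solve for $y$. In case (a), we require $F^k$ to preserve the coordinate $\psi$. In case (b), we require it to preserve both $\psi$ and $\zeta$. For $\varphi_H^k$, the $y$-derivative of these equations at $y_0$ is
$$k\,\mathrm{Hess}\,K\quad\text{in case (a)},\qquad kK_{AA}\oplus\big(e^{2\pi ikK_J}-1\big)\quad\text{in case (b)}.$$
Each has a moderate inverse. The estimates above and the contraction mapping theorem give a unique solution $y(\psi)$ with $|y(\psi)-y_0|\le r$, depending smoothly on $\psi$. Let $\Gamma$ be its graph.

The map $F$ is exact symplectic on a ball about $p$. Moreover $F^k|_\Gamma$ is homotopic to the inclusion within the coordinate region. So for any primitive $\alpha$ of the symplectic form on this region, $(F^k)^*\alpha-\alpha$ is exact on $\Gamma$. For the standard primitive in our coordinates, this restriction is
$$(A\circ F^k-A)\,d\psi_1+(J\circ F^k-J)\,d\psi_2\quad\text{in case (a)},$$
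$$(A\circ F^k-A)\,d\phi\quad\text{in case (b)}.$$
An exact one-form on a closed manifold has a zero. At such a point $F^k$ preserves every coordinate, so the point is periodic. ∎

## 7. Examples

### 7.1. The hypotheses

Let $F=\varphi_h\times e^{2\pi i\theta}$, with $\theta$ irrational. If $h=w_1^2+w_2^3$, then the origin is semi-degenerate and has index zero. It is dynamically isolated, since $h$ has no closed level curves. If $h=\pi\beta|w|^2$ with $\beta$ irrational, then the origin has index one and is again dynamically isolated. So Theorem 1.1 needs both the degeneracy and the condition on the index.

### 7.2. A map with linear Taylor series

Let $v(w)$ be any smooth function that is flat at $0$. Let $F$ have midpoint generating function
$$S=b|z|^2+v(w)\operatorname{Re}z+\frac{v(w)^2}{4b}+e^{-1/|w|^2},$$
where $b>0$ is chosen so that the rotation in $z$ is irrational. Completing the square shows that $S$ has an isolated critical point at the origin, which is a minimum. The fixed point therefore has index one, and Theorem 1.1 applies. Every nonlinear Birkhoff invariant of $F$ vanishes, and the coupling $v$ may be much larger than any power of $e^{-1/|w|^2}$.

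### 7.3. A completely resonant band

Suppose that on some band of ovals
$$A(e,J)=f(e-\sigma J)+bJ,\qquad \sigma+\theta\in\mathbb Z,\qquad b\in\mathbb Z .$$
Then $D=0$. Whenever $T=k/a$, we also have
$$k\theta-aA_J=k(\theta+\sigma)-ab\in\mathbb Z.$$
Both conclusions of Proposition 2.3 hold exactly, however fast the period varies, so neither nondegeneracy condition of Section 6 is available on the band. This is why Section 3 follows a ruling until it violates the bound on the area or the lower bound on $G$.
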